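\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\renewcommand{\o}{\mathfrak{O}}
\newcommand{\p}{\mathfrak{P}}
\newcommand{\w}{\varpi}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ind}{\mathrm{Ind}}

\title{Essential Whittaker functions for $GL(n)$\\ as Hecke eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence of the essential Whittaker function of a generic representation of $GL(n)$ over a non-archimedean local field, and of its formula on the torus. A monomial is a Hecke eigenvector in a subquotient of the mirabolic restriction. Its eigenvalues lift to the Whittaker model, where they force the formula.

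\medskip\noindent Mathematics Subject Classification: 22E50.
\end{abstract}

\section*{Introduction}

Throughout, $F$ is a non-archimedean local field, with valuation ring $\o$, maximal ideal $\p=\w\o$ and residue field of order $q=|\w|^{-1}$. We put $G_n=GL(n,F)$ and $\nu=|\det|$. For $k<n$ we view $G_k$ inside $G_n$ through $g\mapsto\diag(g,I_{n-k})$. The subgroups of diagonal matrices, of unipotent upper triangular matrices, and of matrices with last row $\eta=(0,\dots,0,1)$ are written $A_n$, $N_n$ and $P_n$. A character $\theta$ of $F$ of conductor $\o$ is fixed, and extended to $N_n$ by $\theta(u)=\theta(\sum_j u_{j,j+1})$.

Let $\pi$ be a generic (irreducible) representation of $G_n$, $n\geq2$, with Whittaker model $W(\pi,\theta)$. Its essential vector goes back to Casselman \cite{C} for $n=2$, and to Jacquet, Piatetski-Shapiro and Shalika \cite{JPS} in general. Matringe found a gap in the existence proof of \cite{JPS}, and complete proofs were then given by Jacquet \cite{J} and by Matringe \cite{M}. The second one yields an explicit formula. It involves an integer $0\leq r\leq n$, smaller than $n$ when $\pi$ is ramified, and an unramified representation $\pi_u$ of $G_r$ with normalised spherical Whittaker function $W^0_{\pi_u}$ (see Section \ref{prelim}). We reprove the main theorem of \cite{M}, which reads as follows.

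\begin{thm*}
Suppose that $r\leq n-1$. Exactly one right $G_{n-1}(\o)$-invariant function $W_\pi^{ess}\in W(\pi,\theta)$ satisfies, for all $a=\diag(a_1,\dots,a_{n-1})\in A_{n-1}$,
\begin{equation}\label{formula}
W_\pi^{ess}(\diag(a,1))=W^0_{\pi_u}(a')\,\nu(a')^{(n-r)/2}\,\1_{\o}(a_r)\prod_{r<j<n}\1_{\o^*}(a_j),
\end{equation}
where $a'=\diag(a_1,\dots,a_r)$, and where only the last product is kept if $r=0$. Its image in the derivative $\pi^{(n-r)}$ is $W^0_{\pi_u}$.
\end{thm*}

Existence and uniqueness are Theorem \ref{main}, and the last assertion is Corollary \ref{image}. Corollary \ref{test} recovers the characterisation of $W_\pi^{ess}$ as a test vector for Rankin--Selberg integrals.

Here is the argument. Complete the Satake parameter of $\pi_u$ by zeros to a point $\alpha\in\C^{n-1}$. There are Hecke operators $T_1,\dots,T_{n-1}$ which act on the $P_n(\o)$-fixed vectors of \emph{every} smooth $P_n$-module. In one subquotient of $\pi_{|P_n}$, the monomial $\lambda\mapsto\alpha^\lambda$ is visibly an eigenvector. As $\pi$ is admissible, finite-dimensional linear algebra gives an eigenvector in $W(\pi,\theta)$ with the same eigenvalues. By Pieri's rule, this one is the Schur function $\lambda\mapsto s_\lambda(\alpha)$, and that is Formula (\ref{formula}).

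The closest earlier work, besides \cite{M}, is that of Kondo and Yasuda \cite{KY} and of Miyauchi \cite{Mi}. Taking the theory of newforms as known, the first authors relate the eigenvalues of the $T_i$ on the newform to $L(\pi,s)$, and Miyauchi deduces (\ref{formula}) by the method of Shintani \cite{S}. The computations of Section \ref{hecke} are those of Shintani and Miyauchi, carried out for all $P_n(\o)$-fixed vectors and also for degenerate characters. The idea of starting from the occurrence of $\pi_u$ in $\pi^{(n-r)}$ is Matringe's. The mirabolic filtration was used to study newforms of $GSp(4)$ by Roberts and Schmidt \cite{RS}, and lifting eigenvalues from a subquotient is a familiar device for modular forms. What we add is that, once combined, these remarks prove existence.

\begin{rem*}
Let us compare with the two earlier proofs. In \cite{J}, the normalised Rankin--Selberg integrals are shown to form an ideal of symmetric Laurent polynomials without common zero. This rests on the theory of \cite{JPS2} for reducible induced representations, including the functional equation, and on the cyclicity of the spherical vector in representations of Langlands' type. In \cite{M}, the asymptotics of Whittaker functions from \cite{CP} are used to realise $W^0_{\pi_u}$ as a limit. The resulting function is rescaled and truncated, then lifted from $P_{r+1}$ to $P_n$ one rank at a time, its invariance and its support being adjusted at each step. The existence proof below has no zeta integral, no asymptotics and no induction on the rank. It only needs $\pi_u$ to be a subquotient of $\pi^{(n-r)}$, and uses no property of representations of Langlands' type.
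\end{rem*}

\section{Preliminaries}\label{prelim}

This section lists the classical results that we quote. Representations are smooth and complex. The functors $\Ind$ and $\ind$ (compact induction) are not normalised, and $\times$ is normalised parabolic induction. For $\lambda\in\Z^k$ we put $|\lambda|=\sum_j\lambda_j$ and $\w^\lambda=\diag(\w^{\lambda_1},\dots,\w^{\lambda_k})$. The character $\delta_n(a)=\prod_{j<k}|a_j/a_k|$ of $A_n$ satisfies
\begin{equation}\label{delta}
\delta_n(a)=\delta_k(a)\,\nu(a)^{n-k}\qquad(a\in A_k,\ k\leq n).
\end{equation}

\subsection{Bernstein--Zelevinsky derivatives}

Write $P_k=G_{k-1}U_k$, where $U_k\simeq F^{k-1}$ is the unipotent radical. The functors $\Psi^-$ and $\Phi^-$ send a $P_k$-module to its coinvariants under $(U_k,1)$ and $(U_k,\theta)$ respectively, twisted by $\nu^{-1/2}$. The first is a $G_{k-1}$-module and the second a $P_{k-1}$-module. In the other direction, one has the exact functors
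$$\Psi^+\sigma=\nu^{1/2}\sigma\otimes1,\qquad \Phi^+\tau=\ind_{P_{k-1}U_k}^{P_k}(\nu^{1/2}\tau\otimes\theta).$$
The derivatives of a $G_n$-module $\pi$ are $\pi^{(0)}=\pi$ and $\pi^{(k)}=\Psi^-(\Phi^-)^{k-1}(\pi_{|P_n})$ for $1\leq k\leq n$. We need two facts from \cite[\S\S3--4]{BZ}.
\begin{itemize}
\item[(A)] $\pi_{|P_n}$ has a filtration with quotients $(\Phi^+)^{k-1}\Psi^+(\pi^{(k)})$, for $1\leq k\leq n$.
\item[(B)] $(\pi_1\times\dots\times\pi_t)^{(k)}$ has a filtration with quotients $\pi_1^{(k_1)}\times\dots\times\pi_t^{(k_t)}$, for $k_1+\dots+k_t=k$.
\end{itemize}

\subsection{Generic representations}

A generic representation $\pi$ of $G_n$ is admissible. We identify it with $W(\pi,\theta)$.
\begin{itemize}
\item[(C)] Restriction to $P_n$ is injective on $W(\pi,\theta)$ (\cite[Theorem 4.9]{BZ}).
\item[(D)] $\pi$ is a product $\Delta_1\times\dots\times\Delta_t$, in any order, of segments $\Delta_j=[\nu^{1-l_j}\rho_j,\dots,\rho_j]$ (essentially square integrable representations), with $\rho_j$ a cuspidal representation of $G_{d_j}$. The derivative of $\Delta_j$ of order $(l_j-1)d_j$ is $\rho_j$, and that of order $l_jd_j$ is the trivial character of $G_0=\{1\}$ (\cite[9.6 and 9.7]{Z}).
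\end{itemize}
Let $r$ be the number of indices $j$ for which $\rho_j$ is an unramified character of $G_1$. We number the segments so that these characters are $\rho_1,\dots,\rho_r$, with non-increasing real parts. Following \cite{M}, we set
$$\pi_u=\rho_1\times\dots\times\rho_r,\qquad \alpha_j=\rho_j(\w)\quad(1\leq j\leq r).$$
If $r=n$, then $\pi=\pi_u$ is unramified.

\subsection{Schur polynomials and unramified representations}

We refer to \cite[Chapter I]{Mac} for symmetric polynomials. The Schur polynomials $s_\lambda$, indexed by the partitions $\lambda_1\geq\dots\geq\lambda_m\geq0$, form a basis of the algebra $\Lambda_m=\C[e_1,\dots,e_m]$ of symmetric polynomials in $m$ variables, the $e_i$ being the elementary ones. Pieri's rule states that $e_is_\lambda=\sum s_{\lambda+\e}$, the sum being over the $\e\in\{0,1\}^m$ such that $|\e|=i$ and $\lambda+\e$ is a partition. For $k<m$, the value $s_\lambda(x_1,\dots,x_k,0,\dots,0)$ is $s_{(\lambda_1,\dots,\lambda_k)}(x_1,\dots,x_k)$ if $\lambda_{k+1}=0$, and is $0$ otherwise. The rule $s_{\lambda+(1,\dots,1)}=e_ms_\lambda$ defines linearly independent Laurent polynomials $s_\lambda$ for all non-increasing $\lambda\in\Z^m$.

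Let $\pi'=\chi_1\times\dots\times\chi_m$ be unramified of Langlands' type, which means that the $\chi_j$ are unramified characters with non-increasing real parts. Put $\beta_j=\chi_j(\w)$. By \cite{S}, its normalised spherical Whittaker function, for $\theta$ as well as for $\theta^{-1}$, is given by
\begin{equation}\label{shintani}
W^0_{\pi'}(\w^\lambda)=\delta_m^{1/2}(\w^\lambda)\,s_\lambda(\beta_1,\dots,\beta_m)
\end{equation}
if $\lambda\in\Z^m$ is non-increasing, and vanishes at the other $\w^\lambda$.

\section{Hecke operators for the mirabolic subgroup}\label{hecke}

We now define the operators $T_i$ and compute them on Whittaker functions. Put $K=P_n(\o)$. For $1\leq l\leq\infty$, let $K_n(l)$ be the group of $k\in G_n(\o)$ such that $\eta k\equiv\eta \bmod\p^l$. Here $\p^\infty=0$, so that $K_n(\infty)=K$.

\subsection{Definition and local finiteness}

For $\e\in\{0,1\}^n$, let $R_\e\subset N_n(\o)\w^\e$ be the following set of upper triangular matrices. The diagonal is $\w^\e$. For $j<k$, the entry $(j,k)$ runs through fixed representatives of $\o/\p$ if $(\e_j,\e_k)=(1,0)$, and is zero otherwise. For $1\leq i\leq n-1$, one has the classical decomposition
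$$X_i:=G_n(\o)\,\diag(\w I_i,I_{n-i})\,G_n(\o)=\bigsqcup_{|\e|=i}\ \bigsqcup_{b\in R_\e}b\,G_n(\o).$$
Indeed, $x\mapsto x\o^n/\w\o^n$ identifies $X_i/G_n(\o)$ with the set of subspaces of codimension $i$ of $(\o/\p)^n$, and the matrices $b$ list their reduced echelon bases. If $|\e|=i$ and $\#R_\e=q^c$, then $\sum_{j<k}(\e_j-\e_k)=c-(i(n-i)-c)$, whence
\begin{equation}\label{count}
\#R_\e=q^{i(n-i)/2}\,\delta_n^{-1/2}(\w^\e).
\end{equation}
Let $E_i$ be the set of $\e$ with $|\e|=i$ and $\e_n=0$, which we also view as a subset of $\{0,1\}^{n-1}$. For $\e\in E_i$ the set $R_\e$ lies in $P_n$, so we may define
$$T_i=q^{-i(n-i)/2}\sum_{\e\in E_i}\ \sum_{b\in R_\e}b\ \in\ \C[P_n].$$
This element acts on every $P_n$-module, and commutes with all $P_n$-morphisms.

\begin{lem}\label{finite}
The $T_i$ preserve $\tau^K$ for every $P_n$-module $\tau$. If $\pi$ is an admissible $G_n$-module, then $\pi^K$ is a union of finite-dimensional subspaces stable under all the $T_i$.
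\end{lem}

\begin{proof}
For $1\leq l\leq\infty$, the set $\{x\in X_i:\eta x\equiv\eta\bmod\p^l\}$ is stable under left multiplication by $K_n(l)$. For $b\in R_\e$ and $k\in G_n(\o)$ we have $\eta bk=\w^{\e_n}\eta k$. So this set is the disjoint union of the cosets $bK_n(l)$, for $\e\in E_i$ and $b\in R_\e$. Hence $T_i$ sends $K_n(l)$-fixed vectors to $K_n(l)$-fixed vectors. The case $l=\infty$ is the first assertion. For finite $l$ we have $K_n(l)=K\cdot(I_n+M_n(\p^l))$, so $\pi^K$ is the union of the finite-dimensional spaces $\pi^{K_n(l)}$.
\end{proof}

\subsection{Action on Whittaker functions}

For $0\leq r\leq n-1$, define a character of $N_n$ and a cone by
$$\theta_r(u)=\theta\Big(\sum_{r<j<n}u_{j,j+1}\Big),\qquad C_r=\{\lambda\in\Z^{n-1}:\lambda_{r+1}\geq\dots\geq\lambda_{n-1}\geq0\}.$$
Thus $\theta_0=\theta$, the cone $C_0$ consists of the partitions, and $C_{n-1}=\Z^{n-1}$. By the Iwasawa decomposition, $P_n$ is the disjoint union of the sets $N_n\w^\lambda K$ for $\lambda\in\Z^{n-1}$. A function $\phi\in\Ind_{N_n}^{P_n}(\theta_r)^K$ is therefore determined by the numbers
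$$\phi[\lambda]=\delta_n^{-1/2}(\w^\lambda)\,\phi(\w^\lambda).$$

\begin{lem}\label{shift}
Let $\phi\in\Ind_{N_n}^{P_n}(\theta_r)^K$. Then $\phi[\lambda]=0$ for $\lambda\notin C_r$, and
$$(T_i\phi)[\lambda]=\sum_{\e\in E_i}\phi[\lambda+\e]\qquad\text{for }\lambda\in C_r.$$
\end{lem}

\begin{proof}
The character $u\mapsto\theta_r(\w^\lambda u\w^{-\lambda})$ of $N_n(\o)$ is trivial exactly when $\lambda\in C_r$. The first assertion follows, because $\phi(\w^\lambda)=\phi(\w^\lambda u)=\theta_r(\w^\lambda u\w^{-\lambda})\phi(\w^\lambda)$ for $u\in N_n(\o)$. For $\lambda\in C_r$, it also follows that $\phi(\w^\lambda b)=\phi(\w^{\lambda+\e})$ for all $b\in R_\e\subset N_n(\o)\w^\e$. We conclude by (\ref{count}).
\end{proof}

\begin{prop}\label{schur}
Let $\pi$ be generic. The $T_i$ commute with each other on $W(\pi,\theta)^K$. Let $x\in\C^{n-1}$, and let $W\neq0$ in this space satisfy $T_iW=e_i(x)W$ for all $i$. Then $W(I_n)\neq0$, and $W[\lambda]=s_\lambda(x)W(I_n)$ for all $\lambda\in C_0$.
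\end{prop}

\begin{proof}
Attach to $W\in W(\pi,\theta)^K$ the linear form $\ell_W$ on $\Lambda_{n-1}$ such that $\ell_W(s_\lambda)=W[\lambda]$ for $\lambda\in C_0$. The map $W\mapsto\ell_W$ is injective, by (C) and Lemma \ref{shift} with $r=0$. The same lemma and Pieri's rule give
$$\ell_{T_iW}(Q)=\ell_W(e_iQ)\qquad(Q\in\Lambda_{n-1}).$$
So the $T_i$ commute. If $T_iW=e_i(x)W$ for all $i$, then $\ell_W(Q)=Q(x)\ell_W(1)$ for all $Q$, because the $e_i$ generate $\Lambda_{n-1}$. Finally $\ell_W(1)=W(I_n)$, and this number is nonzero since $\ell_W\neq0$.
\end{proof}

\section{Construction of the essential function}

From now on $\pi$ is a generic representation of $G_n$, with $n\geq 2$. When $r\leq n-1$, we put
$$\alpha=(\alpha_1,\dots,\alpha_r,0,\dots,0)\in\C^{n-1}.$$
We begin by finding the eigenvalues $e_i(\alpha)$ in a subquotient of $\pi_{|P_n}$.

\begin{prop}\label{monomial}
Suppose that $r\leq n-1$. There are a subquotient $J$ of $\pi_{|P_n}$ and a nonzero $f\in J^K$ such that $T_if=e_i(\alpha)f$ for all $i$.
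\end{prop}

\begin{proof}
In (B), derive $\Delta_j$ down to $\rho_j$ for $j\leq r$, and down to the trivial character of $G_0$ for $j>r$, as (D) allows. This shows that $\pi_u$ is a subquotient of $\pi^{(n-r)}$. By (A) and exactness, $J=(\Phi^+)^{n-r-1}\Psi^+(\pi_u)$ is a subquotient of $\pi_{|P_n}$. Transitivity of induction and (\ref{delta}) give
$$J\simeq\ind_{A_rN_n}^{P_n}(\xi)\subset\Ind_{N_n}^{P_n}(\theta_r),\qquad \xi(au)=\delta_n^{1/2}(a)\,\rho_1(a_1)\cdots\rho_r(a_r)\,\theta_r(u).$$
The character $\xi$ is trivial on $A_rN_n\cap K$. Hence there is $f\in J^K$ supported on $A_rN_nK$ with $f(I_n)=1$. With the convention $0^0=1$, its values are
$$f[\lambda]=\alpha^\lambda=\prod_{j=1}^{n-1}\alpha_j^{\lambda_j}\qquad\text{whenever }\lambda_{r+1},\dots,\lambda_{n-1}\geq0.$$
By Lemma \ref{shift}, both $f[\lambda]$ and $(T_if)[\lambda]$ vanish for $\lambda\notin C_r$, while for $\lambda\in C_r$,
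\[(T_if)[\lambda]=\sum_{\e\in E_i}\alpha^{\lambda+\e}=e_i(\alpha)f[\lambda].\qedhere\]
\end{proof}

The main result follows by lifting these eigenvalues.

\begin{thm}\label{main}
Suppose that $r\leq n-1$. There is a unique right $G_{n-1}(\o)$-invariant function $W_\pi^{ess}\in W(\pi,\theta)$ satisfying Formula (\ref{formula}).
\end{thm}

\begin{proof}
Take $J$ and $f$ as in Proposition \ref{monomial}, and a $P_n$-submodule $\tau$ of $W(\pi,\theta)$ which surjects onto $J$. Averaging over $K$ a preimage of $f$, we get a preimage in $\tau^K$. By Lemma \ref{finite}, it lies in a finite-dimensional subspace $V\subset\tau^K$ stable under the $T_i$.

The $T_i$ commute on $V$ by Proposition \ref{schur}, so $V$ is the direct sum of its joint generalised eigenspaces. The one attached to $(e_i(\alpha))_i$ is nonzero, because the image of $V$ in $J$ contains $f$. It therefore contains a joint eigenvector. By Proposition \ref{schur} and Lemma \ref{shift}, a multiple $W_\pi^{ess}$ of this eigenvector satisfies
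\begin{equation}\label{values}
W_\pi^{ess}(\w^\lambda)=\begin{cases}\delta_n^{1/2}(\w^\lambda)\,s_\lambda(\alpha)&\text{if }\lambda\in C_0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This value is zero unless $\lambda_1\geq\dots\geq\lambda_r\geq0$ and $\lambda_j=0$ for $j>r$. In that case it equals $W^0_{\pi_u}(\w^\lambda)\nu(\w^\lambda)^{(n-r)/2}$ by (\ref{delta}) and (\ref{shintani}), and it equals $1$ if $r=0$. As $W_\pi^{ess}$ is fixed by $K\supset G_{n-1}(\o)$, this is Formula (\ref{formula}).

Uniqueness follows from (C) and the equality $P_n=N_nA_{n-1}G_{n-1}(\o)$.
\end{proof}

In \cite{M} the formula is also written in the coordinates $z_j$ defined by $a_j=z_j\cdots z_{n-1}$. The two forms are equivalent, since $a_{r+1},\dots,a_{n-1}$ are all units exactly when $z_{r+1},\dots,z_{n-1}$ are.

We turn to the image of $W_\pi^{ess}$ in $\pi^{(n-r)}$. To regard it as a Whittaker function, one uses the description of derivatives in \cite[\S1]{CP}, of which we prove the part we need. Say that two functions on $G_r$ have the same \emph{germ} if they agree at all $g$ whose last row is close enough to $0$.

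\begin{cor}\label{image}
For $1\leq r\leq n-1$, sending $W$ to the germ of $\nu^{-(n-r)/2}W_{|G_r}$ identifies $\pi^{(n-r)}$ with a $G_r$-module of germs. The image $v$ of $W_\pi^{ess}$ is the germ of $W^0_{\pi_u}$, and $v\mapsto W^0_{\pi_u}$ extends to an isomorphism between the $G_r$-modules that these two vectors generate. For $r=0$, the map $W\mapsto W(I_n)$ identifies $\pi^{(n)}$ with $\C$, and the image of $W_\pi^{ess}$ is $1$.
\end{cor}

\begin{proof}
Let $\tau$ be a submodule of $\Ind_{N_{k+1}}^{P_{k+1}}(\theta)$, and write the elements of $U_{k+1}$ as $u(x)$, for columns $x\in F^k$. Let $y\in F^k$ be a row. By Jacquet's criterion, $\phi\in\tau$ has zero image in the coinvariants for the character $u(x)\mapsto\theta(yx)$ if and only if the average of $\theta(-yx)\,u(x)\phi$ over $x\in(\p^{-l})^k$ vanishes for large $l$. For $g\in G_k$ we have $\phi(gu(x))=\theta(\eta gx)\phi(g)$. So the value of this average at $g$ is $\phi(g)$ if $\eta g\equiv y\bmod\p^l$, and $0$ otherwise.

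For $y=0$, the criterion thus says that $\phi_{|G_k}$ has zero germ. For $y=\eta$, it says that $\phi$ vanishes on $P_k\cdot(I_k+M_k(\p^l))$ for large $l$, that is, by smoothness, on $P_k$. Up to the twists by $\nu^{-1/2}$, the functor $\Phi^-$ is therefore restriction to $P_k$, and $\Psi^-$ is passage to the germ. This gives the identifications, and the image of $W_\pi^{ess}$ is read off from (\ref{formula}). Lastly, the span of the translates of $W^0_{\pi_u}$ has a central character, so each of its elements is determined by its germ.
\end{proof}

We end with the test vector property. Let $1\leq m\leq n-1$, let $\pi'$ be as in (\ref{shintani}), and take $W^0_{\pi'}$ with respect to $\theta^{-1}$. For $W\in W(\pi,\theta)$, the integral
$$I(W,W^0_{\pi'},s)=\int_{N_m\backslash G_m}W(g)\,W^0_{\pi'}(g)\,\nu(g)^{s-(n-m)/2}\,dg$$
converges absolutely for $\mathrm{Re}(s)$ large (\cite{JPS2}). The measure is chosen to give volume $1$ to the image of $G_m(\o)$. By \cite[Theorem 8.2 and Proposition 9.4]{JPS2}, one has
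$$L(\pi,\pi',s)=\prod_{i=1}^r\prod_{j=1}^m(1-\alpha_i\beta_jq^{-s})^{-1};$$
we use this equality only to recognise its right-hand side.

\begin{cor}\label{test}
Let $\pi$ be generic, and put $W_\pi^{ess}=W_\pi^0$ if $r=n$. Then $W_\pi^{ess}(I_n)=1$, and
$$I(W_\pi^{ess},W^0_{\pi'},s)=L(\pi,\pi',s)$$
for all $1\leq m\leq n-1$ and all unramified representations $\pi'$ of $G_m$ of Langlands' type. No other $G_{n-1}(\o)$-invariant element of $W(\pi,\theta)$ satisfies these equalities for $m=n-1$.
\end{cor}

\begin{proof}
If $r=n$, then (\ref{values}) still holds, with $\alpha=(\alpha_1,\dots,\alpha_n)$, by (\ref{shintani}). For any $G_{n-1}(\o)$-invariant $W$, the Iwasawa decomposition, (\ref{delta}) and (\ref{shintani}) give
\begin{equation}\label{series}
I(W,W^0_{\pi'},s)=\sum_{\lambda_1\geq\dots\geq\lambda_m}\delta_n^{-1/2}(\w^\lambda)\,W(\w^\lambda)\,s_\lambda(\beta)\,q^{-|\lambda|s}.
\end{equation}
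For $W=W_\pi^{ess}$, this is the sum of $s_\lambda(\alpha)s_\lambda(\beta)q^{-|\lambda|s}$ over the partitions with at most $m$ parts. By Cauchy's identity \cite[I, (4.3)]{Mac}, it equals $\prod_{i,j}(1-\alpha_i\beta_jq^{-s})^{-1}$.

The uniqueness is due to \cite{JPS}, and can be seen as follows. Take $m=n-1$, and let $W$ be the difference of two solutions. It is fixed by $N_{n-1}(\o)$ and by an open subgroup of $U_n$. So there is an integer $c$ such that $W(\w^\lambda)=0$ unless $\lambda_1\geq\dots\geq\lambda_{n-1}\geq c$. Then (\ref{series}) is a Laurent series in $q^{-s}$ whose coefficients are finite sums. By symmetry in the $\beta_j$, they vanish for every $\beta\in(\C^*)^{n-1}$. The $s_\lambda$ being linearly independent, all the $W(\w^\lambda)$ are zero. Hence $W$ vanishes on $P_n$, and $W=0$ by (C).
\end{proof}

\end{document}
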